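\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nbd}{Nbd}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prob}{Problem Instance Family}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{$6/5$-Hardness for the Generalized Assignment Problem,\\ with a Matching Algorithm for the Hard Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the max generalized assignment problem (GAP), indivisible goods are given to agents of limited capacity so as to maximize the total value. We prove the following results.
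\begin{itemize}
\item[-] Assuming the unique games conjecture, of which a proof has recently appeared, GAP is NP-hard to approximate within any constant factor below $\frac65$. The previous bound, under the same assumption, was $\frac{145}{129}\approx1.124$.
\item[-] In the hard instances, both ours and the previous ones, a large good fills an agent's capacity and all the small goods fit together. We give a randomized $(\frac65+\eps)$-approximation for every instance of this form, so the approximation threshold of this class is exactly $\frac65$.
\item[-] If the small goods need not fit together, but each takes a sufficiently small fraction of the capacity, the threshold lies between $1.2$ and $1.211+\eps$.
\end{itemize}
The lower bound comes from a dictator test in which a large good can move along only one edge of the hypercube.
\end{abstract}

\section{Introduction}
We study the allocation of a set $G$ of indivisible goods to a set $N$ of agents with additive valuations and limited capacities.

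\medskip\noindent\textbf{Max Generalized Assignment Problem (GAP)} \cite{ST93,CK00,FGMS06,FV06}: Good $g$ has value $v_{ig}\ge0$ and size $s_{ig}>0$ for agent $i$, whose capacity is $c_i$. We seek disjoint bundles $X_i\subseteq G$ with $\sum_{g\in X_i}s_{ig}\le c_i$ that maximize the welfare $\sum_i\sum_{g\in X_i}v_{ig}$.
\medskip

Viswanathan \cite{Vis26} recently introduced long code tests for allocation problems and obtained new hardness results for Nash welfare, budgeted allocation and GAP. The largest of the three factors is $\frac{145}{129}$, for GAP. That paper asks whether a different test gives more. We answer this for GAP with a new test, and we show that no reduction to instances of the same form can do better.

\subsection{Main Results}
Table~\ref{tab} lists our three results.

\begin{theorem}\label{thm:hard}
Assume the unique games conjecture. For every constant $\eps>0$, approximating GAP within a factor of $\frac65-\eps$ is NP-hard. This holds even if all capacities are equal and there are only two kinds of goods, each kind having one size and one value, so that goods of a kind differ only in which agents value them.
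\end{theorem}

\paragraph{Related Work.} Chekuri and Khanna \cite{CK00} proved APX-hardness, and Chakrabarty and Goel \cite{CG10} proved NP-hardness below $\frac{11}{10}$. The closest result is \cite[Theorem 1.3]{Vis26}, which gives $\frac{145}{129}$ under the unique games conjecture. As in that theorem, our sizes do not depend on the agent. On the algorithmic side, the ratio $2$ of \cite{ST93,CK00} was lowered to $\frac e{e-1}$ by Fleischer et al.\ \cite{FGMS06}, and by a further small constant by Feige and Vondr\'ak \cite{FV06}.

\begin{remark}
A September 2026 preprint of OpenAI \cite{OAI26} proves the unique games conjecture. Combined with it, Theorem~\ref{thm:hard} is an unconditional NP-hardness result. We keep the hypothesis in the statement to make the dependence visible.
\end{remark}

Our algorithms apply to two classes of instances.

\begin{definition}\label{def:classes}
Suppose the goods are partitioned into \emph{large} and \emph{small} goods, and $s_{ig}=c_i$ whenever $g$ is large and $v_{ig}>0$. The instance is \emph{loose} if, for every agent $i$, the small goods with $v_{ig}>0$ have total size at most $c_i$. It is \emph{$\eta$-fine} if $s_{ig}\le\eta c_i$ whenever $g$ is small and $v_{ig}>0$. In both cases the values are arbitrary.
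\end{definition}

The GAP instances of \cite{Vis26} are loose. The instances of Theorem~\ref{thm:hard} are loose too, and they can be made $\eta$-fine for any constant $\eta>0$.

\begin{theorem}\label{thm:loose}
For every constant $\eps>0$, there is a randomized polynomial-time $(\frac65+\eps)$-approximation algorithm for GAP on loose instances.
\end{theorem}

\paragraph{Related Work.} When each large good is valued by only one agent, loose instances are a shifted form of maximum uncapacitated facility location. For that problem Ageev and Sviridenko \cite{AS99} obtained the ratio $\frac{1+\sqrt2}2\approx1.207$ by LP rounding. Their LP cannot give $\frac65$ (Remark~\ref{rem:lp}), so we use a semidefinite program.

\begin{theorem}\label{thm:fine}
For every $\eta\in(0,1)$, there is a randomized polynomial-time $\frac{1.211}{1-\eta}$-approximation algorithm for GAP on $\eta$-fine instances.
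\end{theorem}

We do not determine the approximation threshold of unrestricted GAP.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
Instances & Previous hardness \cite{Vis26} & Our hardness & Approximation\\
\midrule
Loose & $145/129\approx1.124$ & $6/5$ & $6/5$ (Theorem~\ref{thm:loose})\\
$\eta$-fine, $\eta\to0$ & $145/129\approx1.124$ & $6/5$ & $1.211$ (Theorem~\ref{thm:fine})\\
All & $145/129\approx1.124$ & $6/5$ & $\frac e{e-1}-c$ \cite{FV06}\\
\bottomrule
\end{tabular}
\caption{Bounds for GAP, with arbitrarily small terms omitted. Here $c>0$ is a small constant.}
\label{tab}
\end{table}

\subsection{Overview of Proof Technique}
We keep the template of \cite{CG10,Vis26}. An agent is \emph{closed} if it holds a large good, and \emph{open} otherwise. A small good is wasted when every agent that values it is closed. As in \cite{Vis26}, the agents are the points of a cube, and the indicator $f$ of the closed agents is the function under test.

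In \cite{Vis26}, any agent of the cube may take any large good, so the large goods control only the mean of $f$. The small goods must then rule out functions such as majority. This is done with a pairwise independent distribution on four queries, and a $\frac{16}{81}$ fraction of their value is wasted.

We let the large goods rule out majority instead. One large good sits at each even point of $\{0,1\}^R$, and only the agents within Hamming distance one value it. Every dictator can still be realized, by moving goods along its coordinate. But moving goods by one step hardly changes the average of a smooth function with small influences. Using hypercontractivity, we deduce that if the smoothing of $f$ has small influences, then it is at most about $\frac12$ \emph{almost everywhere}, and not only on average. Two nearly opposite queries then suffice. The large goods have total value $\frac12$ and the small goods have total value $1$. A dictator collects almost $\frac32$, and a function with small influences collects at most about $\frac54$.

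The algorithm for loose instances first rounds a fractional assignment of the large goods. It then discards each assigned large good with probability $\frac16$. In the critical case, a small good is valued by two agents, exactly one of which is open in the optimum, each with probability $\frac12$. Independent discards waste this good with probability $\frac14(\frac56)^2>\frac16$. We use the semidefinite solution to make the two discard events disjoint, which lowers the probability to exactly $\frac14\cdot\frac23=\frac16$. Most of the proof shows that no other case is worse.

\subsection{Other Related Work}
Our small goods implement the Max-Cut test of Khot, Kindler, Mossel and O'Donnell \cite{KKMO07}, and we use their decoding argument. Our use of hypercontractivity follows Kahn, Kalai and Linial \cite{KKL88}.

The idea of opening extra agents with a fixed probability is from \cite{AS99}. Gaussian thresholds and Gaussian rounding followed by coin flips come from \cite{KMS98,FL06}. Filmus, Schwartz and Smal \cite{FSS24} also use a semidefinite program to handle elements covered exactly twice, in maximum coverage with a cardinality constraint. Assigning large goods by a negatively correlated random matching is due to Kalaitzis et al.\ \cite{KMNPS15}, building on \cite{AS04,GKPS06}. Theorem~\ref{thm:fine} combines the measured continuous greedy algorithm \cite{CCPV11,FNS11} with the distorted objective of Feldman \cite{Fel21}.

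\section{Preliminaries}

\subsection{Basic Notation}
We write $[R]=\{1,\dots,R\}$ and $a^+=\max\{a,0\}$. Expectations and norms on a finite set refer to the uniform distribution unless stated otherwise. An agent \emph{values} a good if its value for it is positive, and we always drop goods held by agents that do not value them. The optimal welfare is $\OPT$. An $\alpha$-approximation algorithm returns a feasible allocation of expected welfare at least $\OPT/\alpha$.

\subsection{Unique Games Conjecture}
A unique games instance consists of a bipartite graph $(A\cup B,E)$ and a permutation $\pi_{a,b}$ of $[R]$ for each edge. A labeling $\Lambda:A\cup B\to[R]$ satisfies $(a,b)$ if $\pi_{a,b}(\Lambda(a))=\Lambda(b)$. The set of neighbors of $b$ is $\Nbd(b)$. The following regular form of the conjecture is equivalent to the original one; see \cite{KR08} and \cite[Conjecture 2.1]{Vis26}.

\begin{conj}[Unique Games Conjecture \cite{Kho02}]\label{conj:ugc}
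For every $\delta>0$ there is an $R$ for which it is NP-hard to tell the following cases apart, on instances with label set $[R]$ whose graph is regular on each side.
\begin{description}[font=\normalfont]
\item[\textsc{YES Case:}] Some labeling satisfies at least a $1-\delta$ fraction of the edges.
\item[\textsc{NO Case:}] Every labeling satisfies at most a $\delta$ fraction of the edges.
\end{description}
\end{conj}

\subsection{Boolean Functions Preliminaries}
The facts below can be found in \cite{OD14}. For $x\in\{0,1\}^R$, let $x\oplus e_i$ be $x$ with bit $i$ flipped, and let $\bar x$ be $x$ with all bits flipped. For $f:\{0,1\}^R\to\mathbb R$, put
\[
D_if(x)=\tfrac12\bigl(f(x)-f(x\oplus e_i)\bigr),\qquad \Inf_i(f)=\|D_if\|_2^2 .
\]
Fix $\eps\in(0,\frac12)$ and let $\rho=1-2\eps$. A \emph{noisy copy} of $x$ flips each bit of $x$ independently with probability $\eps$. Let $Tf(x)$ be the expectation of $f$ at a noisy copy of $x$. The operator $T$ is self-adjoint, commutes with each $D_i$, and multiplies the Fourier coefficient $\hat f(S)$ by $\rho^{|S|}$. Since $k\rho^{2k}\le1/(1-\rho^2)\le1/\eps$, every $f$ with values in $[0,1]$ satisfies
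\begin{equation}\label{eq:total}
\sum_i\Inf_i(Tf)=\sum_S|S|\rho^{2|S|}\hat f(S)^2\le\frac1\eps .
\end{equation}

\begin{theorem}[Hypercontractivity \cite{Bon70}]\label{thm:hyper}
Let $q=1+\rho^{-2}>2$. Then $\|Tf\|_q\le\|f\|_2$ for every $f:\{0,1\}^R\to\mathbb R$.
\end{theorem}

\subsection{Rounding Fractional Matchings}
For a matching $M$ between agents and large goods, let $L(M)$ be its total value and let $O(M)$ be the set of unmatched agents. We extend $L$ linearly to fractional matchings. The multilinear extension of $F:2^N\to\mathbb R$ is $\widetilde F(x)=\E[F(S)]$, where $S$ contains each $i$ independently with probability $x_i$. It is linear in each coordinate. If $F$ is submodular, it is also convex in every direction $e_i-e_j$ \cite{CCPV11}. We recall the proof of the following known fact \cite{AS04,GKPS06,KMNPS15}.

\begin{lemma}\label{lem:round}
Let $m$ be a fractional matching and let $x_i=1-\sum_gm_{ig}$. In polynomial time one can sample a matching $M$ such that $\Pr[(i,g)\in M]=m_{ig}$ for all $i,g$, and $\E[F(O(M))]\ge\widetilde F(x)$ for every submodular $F$.
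\end{lemma}
\begin{proof}
Among the edges with fractional weight, take a cycle, or a maximal path if there is no cycle. Add $\xi$ and $-\xi$ alternately to its edges. Here $\xi$ is a mean-zero random variable supported on the two extreme values that keep all weights in $[0,1]$. At least one edge becomes integral, and we repeat.

Only the endpoints of a path change degree. Such an endpoint has no other edge of positive weight, so we still have a fractional matching. If both endpoints are agents, the path has even length, and their degrees change by opposite amounts. Thus $x$ stays fixed or takes a mean-zero step in a direction $e_i$ or $e_i-e_j$. By Jensen's inequality, $\E[\widetilde F(x)]$ does not decrease.
\end{proof}

\section{Dictator Test}\label{sec:test}
Fix $\eps\in(0,\frac12)$ such that $1/\eps$ is an integer. Let $\mathcal P$ be the following distribution on pairs $(x,y)$. Choose $w\in\{0,1\}^R$ uniformly, let $x$ be a noisy copy of $w$, and independently let $y$ be a noisy copy of $\bar w$. A point is \emph{even} if it has an even number of ones.

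\begin{prob}\label{prob:test}
The agents are the points of $\{0,1\}^R$, each with capacity $1$. For each even point $x$ there is a large good of size $1$. It is worth $2^{-R}$ to the agents at Hamming distance at most $1$ from $x$. For each pair $(x,y)$ there is a small good of size $4^{-R}$, worth $\mathcal P(x,y)$ to the agents $x$ and $y$. All other values are $0$.
\end{prob}

A set of agents is \emph{matchable} if its members can be given distinct large goods that they value. A function $f:\{0,1\}^R\to[0,1]$ is \emph{admissible} if it is a convex combination of indicators of matchable sets. Admissibility is preserved by averaging and by permuting coordinates. Define
\[
\val(f)=\E[f]+1-\E_{(x,y)\sim\mathcal P}[f(x)f(y)].
\]
If $f$ indicates a matchable set, then $\val(f)$ is the best welfare obtainable when exactly this set is closed. Writing $h=Tf$, we have $\E[h]=\E[f]$ and $\E_{\mathcal P}[f(x)f(y)]=\E_w[h(w)h(\bar w)]$. Hence
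\begin{equation}\label{eq:val}
\val(f)=\frac54-\E_w\Bigl[\bigl(h(w)-\tfrac12\bigr)\bigl(h(\bar w)-\tfrac12\bigr)\Bigr]\le\frac32 .
\end{equation}

The next lemma expresses the fact that large goods move by at most one step.

\begin{lemma}\label{lem:move}
If $f$ is admissible and $\varphi:\{0,1\}^R\to[0,\infty)$, then
\[
\E\bigl[(f-\tfrac12)\varphi\bigr]\le3\E_x\bigl[\max_i|D_i\varphi(x)|\bigr].
\]
\end{lemma}
\begin{proof}
By linearity, we may assume that $f$ indicates a matchable set $S$. Put $\Delta(x)=\max_i|D_i\varphi(x)|$. If agent $y$ receives the good located at $x$, then
\[
\varphi(y)\le\varphi(x)+2\Delta(x)\le\frac{\varphi(x)+\varphi(x\oplus e_1)}2+3\Delta(x).
\]
The right side is nonnegative, and each even $x$ is used at most once. The pairs $\{x,x\oplus e_1\}$ with $x$ even partition the cube. Therefore $\sum_{y\in S}\varphi(y)\le\frac12\sum_x\varphi(x)+3\sum_x\Delta(x)$. Divide by $2^R$.
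\end{proof}

\begin{theorem}[Dictator Test]\label{thm:test}
There is a $\tau\in(0,1)$, depending only on $\eps$, such that the following holds for every $R$.
\begin{description}[font=\normalfont]
\item[\textsc{Completeness.}] For each $i$, the set $\{x:x_i=1\}$ is matchable, and $\Pr_{\mathcal P}[x_i=y_i=1]\le\eps$. In particular, its indicator $f$ has $\val(f)\ge\frac32-\eps$.
\item[\textsc{Soundness.}] If $f$ is admissible and $\Inf_i(Tf)\le\tau$ for all $i$, then $\val(f)\le\frac54+\eps$.
\end{description}
\end{theorem}
\begin{proof}
For completeness, let $y_i=1$. Exactly one of $y$ and $y\oplus e_i$ is even, and we give $y$ the good located there. Distinct agents receive distinct goods. Moreover, $\Pr_{\mathcal P}[x_i=y_i=1]=\eps(1-\eps)$.

For soundness, let $h=Tf$ and $u=(h-\frac12)^+$. We apply Lemma~\ref{lem:move} to $\varphi=Tu\ge0$, and then use Theorem~\ref{thm:hyper}:
\begin{align*}
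\E[u^2]&=\E\bigl[(h-\tfrac12)u\bigr]=\E\bigl[(f-\tfrac12)Tu\bigr]\le3\E\bigl[\max_i|TD_iu|\bigr]\\
&\le3\Bigl(\sum_i\|TD_iu\|_q^q\Bigr)^{1/q}\le3\Bigl(\sum_i\Inf_i(u)^{q/2}\Bigr)^{1/q}.
\end{align*}
The map $a\mapsto(a-\frac12)^+$ is $1$-Lipschitz, so $\Inf_i(u)\le\Inf_i(h)\le\tau$. By \eqref{eq:total},
\[
\E[u^2]\le3\bigl(\tau^{q/2-1}/\eps\bigr)^{1/q}.
\]
Since $q>2$, we can choose $\tau$ so that this is at most $\eps^2$. Then $\E[u]\le\eps$.

The product in \eqref{eq:val} is negative only if one of its factors is positive, and the other factor has absolute value at most $\frac12$. So the product is at least $-\frac12(u(w)+u(\bar w))$. This gives $\val(f)\le\frac54+\E[u]\le\frac54+\eps$.
\end{proof}

\section{Hardness of the Generalized Assignment Problem}
\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eps$ and $\tau$ be as in Section~\ref{sec:test}. Take an instance from Conjecture~\ref{conj:ugc} with $\delta=\eps^2\tau^2/4$. For a permutation $\pi$, define $x\circ\pi$ by $(x\circ\pi)_j=x_{\pi(j)}$.

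\medskip\noindent\textbf{Instance.}
There are $n=|A|2^R$ agents $(a,x)$, with $a\in A$ and $x\in\{0,1\}^R$, each of capacity $1$. For each $a$ and each even $x$ there is a large good of size $1$. It is worth $1/n$ to the agents $(a,y)$ with $y$ at distance at most $1$ from $x$. The small goods come from the following experiment.
\begin{enumerate}[(i)]
\item Choose $b\in B$ uniformly, and choose $a,a'\in\Nbd(b)$ uniformly and independently.
\item Choose $(x,y)\sim\mathcal P$.
\item Output the agents $(a,x\circ\pi_{a,b})$ and $(a',y\circ\pi_{a',b})$.
\end{enumerate}
If $D$ is the degree on the side $B$, the experiment can be run from a uniform seed with $J=|B|D^22^R\eps^{-2R}$ possible values. For each seed we create a small good, worth $1/J$ to the agents that the seed outputs. All small goods get the same size, which may be any positive number at most $1/J$. All other values are $0$. The instance has polynomial size, is loose, and has only two kinds of goods.

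\medskip\noindent\textbf{YES Case.}
Let $\Lambda$ satisfy at least a $1-\delta$ fraction of the edges. By Theorem~\ref{thm:test}, we can close exactly the agents $(a,x)$ with $x_{\Lambda(a)}=1$. The large goods then contribute $\frac12$. Give each small good to an open agent that values it, if there is one.

By regularity, each of $(a,b)$ and $(a',b)$ is a uniform edge, so both are satisfied with probability at least $1-2\delta$. In that event, the two output agents are both closed only if $x_{\Lambda(b)}=y_{\Lambda(b)}=1$, which has probability at most $\eps$. The welfare is therefore at least $\frac32-\eps-2\delta\ge\frac32-3\eps$.

\medskip\noindent\textbf{NO Case.}
Consider any feasible allocation. Let $f_a(x)$ indicate that $(a,x)$ is closed, and put
\[
f_b(x)=\E_{a\in\Nbd(b)}[f_a(x\circ\pi_{a,b})].
\]
Each $f_a$ is admissible, and hence so is each $f_b$. By regularity, the large goods contribute $\E_a\E[f_a]=\E_b\E[f_b]$. A closed agent holds no small good, and $a,a'$ are independent given $b$. So the small goods contribute at most $1-\E_b\E_{\mathcal P}[f_b(x)f_b(y)]$. The welfare is thus at most $\E_b[\val(f_b)]$.

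Let $\beta$ be the fraction of vertices $b$ that have a coordinate $i$ with $\Inf_i(Tf_b)>\tau$. Label each such $b$ by such an $i$. By convexity,
\[
\tau<\Inf_i(Tf_b)\le\E_{a\in\Nbd(b)}\bigl[\Inf_{\pi_{a,b}^{-1}(i)}(Tf_a)\bigr].
\]
These influences are at most $1$. So, for at least a $\tau/2$ fraction of the neighbors $a$, the label $\pi_{a,b}^{-1}(i)$ lies in the list $\{j:\Inf_j(Tf_a)\ge\tau/2\}$. By \eqref{eq:total}, this list has at most $2/(\eps\tau)$ members. Label each $a$ by a uniform member of its list, and choose all labels not yet defined arbitrarily. In expectation, this satisfies at least a $\beta\eps\tau^2/4$ fraction of the edges. Hence $\beta\le\eps$.

By Theorem~\ref{thm:test} and \eqref{eq:val}, the welfare is at most $\frac54+\eps+\frac\beta4\le\frac54+2\eps$. The ratio $(\frac32-3\eps)/(\frac54+2\eps)$ tends to $\frac65$ as $\eps\to0$.
\end{proof}

\section{A Matching Algorithm for Loose Instances}\label{sec:loose}
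In a loose instance, once the open set $O$ is fixed, every small good can go to the open agent that values it most. We have
\[
\max_{i\in O}v_{ig}=\int_0^\infty\mathbf 1\bigl\{O\cap\{i:v_{ig}>a\}\ne\emptyset\bigr\}\,da,
\]
where an empty maximum is $0$. We can therefore compute polynomially many nonempty sets $C\subseteq N$, which we call \emph{clauses}, and weights $\omega_C\ge0$, such that the problem is to maximize
\[
L(M)+\sum_C\omega_C\mathbf 1\{C\cap O(M)\ne\emptyset\}
\]
over matchings $M$ of the large goods.

\subsection{The Relaxation and the Rounding}
The variable $m_{ig}$ stands for the event that $i$ holds the large good $g$. The variable $x_i$ stands for $i$ being open, $x_{ij}=x_{ji}$ for both $i$ and $j$ being open, and $\sigma_C$ for $C$ containing an open agent. For $H\subseteq N$, define the \emph{overlap}
\[
\ell(H)=\frac2{|H|}\sum_{\{i,j\}\subseteq H,\ i\ne j}x_{ij},
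\]
where the sum is over unordered pairs, and $\ell(H)=0$ if $|H|\le1$. We maximize $L(m)+\sum_C\omega_C\sigma_C$ subject to the following constraints.
\begin{enumerate}[(a)]
\item $m$ is a fractional matching, and $x_{ii}=x_i=1-\sum_gm_{ig}$.
\item $(x_i+x_j-1)^+\le x_{ij}\le\min\{x_i,x_j\}$ for $i\ne j$.
\item The matrix $(x_{ij}-x_ix_j)_{i,j}$ is positive semidefinite.
\item $0\le\sigma_C\le1$, and $\sigma_C\le\sum_{i\in C}x_i-\ell(H)$ for every $H\subseteq C$ with $|H|\le4$.
\end{enumerate}
By the Schur complement, (c) is a linear matrix inequality, so this is a semidefinite program of polynomial size. Every matching gives a feasible solution. For (d), note that if exactly $a$ members of a nonempty $H$ are open, then $\ell(H)=a(a-1)/|H|\le(a-1)^+$.

Fix a feasible solution and write $z_i=1-x_i$. Let $t$ be the number that a standard Gaussian exceeds with probability $\frac13$. The rounding is as follows.
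\begin{enumerate}[(i)]
\item Sample a matching $M$ from $m$ using Lemma~\ref{lem:round}.
\item Independently, sample jointly Gaussian standard variables $\gamma_i$ for the agents with $\frac14<x_i<1$, with correlations
\[
r_{ij}=\frac{x_{ij}-x_ix_j}{\sqrt{x_iz_ix_jz_j}} .
\]
This is possible by (c). Put each agent with $\gamma_i>t$ into a set $K$ independently with probability $\frac12$.
\item Put each agent with $x_i\le\frac14$ or $x_i=1$ into $K$ independently with probability $\frac16$.
\item Discard the large goods held by agents in $K$, and allocate the small goods optimally.
\end{enumerate}
Every agent lies in $K$ with probability exactly $\frac16$. Two agents $i,j$ from step (ii) both lie in $K$ with a probability that depends only on $r_{ij}$. We denote it by $\Gamma(r_{ij})$.

\begin{lemma}\label{lem:gauss}
We have $\Gamma(r)\le\frac{1+r}{36}$ for $-1\le r\le0$, and $\Gamma(r)\le\frac1{54}+\frac1{18}(r+\frac13)^+$ for $-1\le r\le1$.
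\end{lemma}
\begin{proof}
We have $\Gamma(r)=\frac14\Pr[\gamma>t,\gamma'>t]$ for $r$-correlated standard Gaussians $\gamma,\gamma'$. The derivative of this probability in $r$ is the joint density at $(t,t)$ \cite{Pla54}. Thus
\[
\Gamma'(r)=\frac{\exp(-t^2/(1+r))}{8\pi\sqrt{1-r^2}},\qquad
(\ln\Gamma')'(r)=\frac{r(1+r)+t^2(1-r)}{(1-r)(1+r)^2}.
\]
The Gaussian density is at most $1/\sqrt{2\pi}$, so $t\ge\sqrt{2\pi}/6>\sqrt2-1$. Replacing $t$ by $\sqrt2-1$ decreases the last numerator and turns it into $(r+\sqrt2-1)^2\ge0$. Hence $\Gamma$ is convex. It therefore lies below the piecewise linear interpolation of $\Gamma(-1)=0$, $\Gamma(0)=\frac1{36}$ and $\Gamma(1)=\frac1{12}$. This interpolation has slopes $\frac1{36}$ and $\frac1{18}$, and it equals $\frac1{54}$ at $r=-\frac13$.
\end{proof}

\subsection{Analysis of One Clause}
\begin{lemma}\label{lem:clause}
Every clause $C$ satisfies $\Pr[C\cap K=\emptyset]\prod_{i\in C}z_i\le1-\frac56\sigma_C$.
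\end{lemma}

This is trivial if some $i\in C$ has $z_i=0$, so assume otherwise. Let $H=\{i\in C:x_i>\frac14\}$ and $k=|H|$, and put
\[
U=6\Pr[H\cap K=\emptyset]\prod_{i\in H}z_i,\qquad
d=\begin{cases}\bigl(1-\sum_{i\in H}x_i+\ell(H)\bigr)^+&\text{if }k\le4,\\0&\text{if }k\ge5.\end{cases}
\]
Informally, $d$ is the part of the clause that $H$ leaves uncovered. Constraint (b) gives $\ell(H)\le\sum_{i\in H}x_i$, so $0\le d\le1$. Let $\kappa=4\ln\frac85\approx1.880$. We first bound the contribution of $H$.

\begin{claim}\label{claim:H}
We have $U\le1+5d$. Moreover, $U\le\frac85e^{\lambda(d-1/4)}$ for some $\lambda\in[\frac43,\kappa]$.
\end{claim}
\begin{proof}
With $\lambda=\kappa$, the second bound reads $U\le e^{\kappa d}$. Both bounds follow from $U\le5d$, because $5d\le e\kappa d\le e^{\kappa d}$. They also follow from $U\le e^{3d/2}$, by convexity and $e^{3/2}<6$. In particular, they follow from $U\le1$.

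\medskip\noindent\emph{Case $k\le1$.}
If $k=0$, then $d=1$ and $U=6<(\frac85)^4=e^\kappa$. If $k=1$, then $U=5d$.

\medskip\noindent\emph{Case $k=2$.}
Write $H=\{1,2\}$. By (b), $d=1-x_1-x_2+x_{12}$, so $x_{12}-x_1x_2=d-z_1z_2$. If $d\ge z_1z_2$, then $U\le5z_1z_2\le5d$. Assume now that $d<z_1z_2$, so that $r_{12}<0$. Put
\[
p=\sqrt{z_1z_2}\le\tfrac34,\qquad \Delta=1+d-2p.
\]
We have $\Delta\ge0$, since $2p\le z_1+z_2=1+d-x_{12}$. The Cauchy--Schwarz inequality gives $\sqrt{x_1x_2}\le1-p$, and so
\[
1+r_{12}\le1-\frac{p^2-d}{p(1-p)}=\frac dp+\frac\Delta{1-p}.
\]
Now $\Pr[H\cap K=\emptyset]=\frac23+\Gamma(r_{12})$. Using Lemma~\ref{lem:gauss} and $4p^2=2p(1+d-\Delta)$,
\[
U\le4p^2+\frac{p^2(1+r_{12})}6
\le2p\Bigl(1+\frac{13d}{12}\Bigr)-p\Delta\Bigl(2-\frac p{6(1-p)}\Bigr)
\le(1+d)\Bigl(1+\frac{13d}{12}\Bigr).
\]
Call the last expression $Q(d)$. It is at most $1+5d$ on $[0,1]$. The function $\ln Q$ is concave, so it lies below its tangent at $\frac14$. This gives $Q(d)\le Q(\frac14)e^{\lambda(d-1/4)}$ with $\lambda=\frac45+\frac{52}{61}\in[\frac43,\kappa]$. Finally, $Q(\frac14)=\frac{305}{192}<\frac85$.

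\medskip\noindent\emph{Case $k\in\{3,4\}$.}
If some $i\in H$ has $z_i<\frac14$, then $U\le6\cdot\frac14\cdot(\frac34)^2<1$. Otherwise $x_i\in[\frac14,\frac34]$ for all $i\in H$. Then $x_iz_i\ge\frac3{16}$ and $x_i/z_i\ge\frac13$, so $r_{ij}\le\frac{16}3x_{ij}-\frac13$. Lemma~\ref{lem:gauss} gives $\Gamma(r_{ij})\le\frac1{54}+\frac8{27}x_{ij}$. Write $\ell=\ell(H)$. By Bonferroni's inequality,
\[
\Pr[H\cap K=\emptyset]\le1-\frac k6+\frac1{54}\binom k2+\frac{4k\ell}{27}
=\begin{cases}\frac59(1+\frac45\ell)&\text{if }k=3,\\[2pt]\frac49(1+\frac43\ell)&\text{if }k=4.\end{cases}
\]
In both cases, the factor in parentheses is at most $e^{k\ell/(k-1)}$. Also $\sum_{i\in H}z_i\le k-1+d-\ell$, so the AM--GM inequality gives
\[
\prod_{i\in H}z_i\le\Bigl(\frac{k-1+d-\ell}k\Bigr)^k\le\Bigl(1-\frac1k\Bigr)^ke^{k(d-\ell)/(k-1)}.
\]
Multiplying, we get $U\le\frac{80}{81}e^{3d/2}$ for $k=3$, and $U\le\frac{27}{32}e^{4d/3}$ for $k=4$.

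\medskip\noindent\emph{Case $k\ge5$.}
Let $Y$ count the agents $i\in H$ with $\gamma_i>t$, so that $\E[Y]=k/3$. Convexity gives $2^{-Y}\le1-\frac Yk(1-2^{-k})$. Hence
\[
\Pr[H\cap K=\emptyset]=\E[2^{-Y}]\le\tfrac23+\tfrac13\,2^{-k}\le\tfrac{65}{96},
\]
and $U\le6\cdot\frac{65}{96}\cdot(\frac34)^5<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clause}]
Let $I=C\setminus H$ and $\mu=\sum_{i\in I}x_i$. Constraint (d) gives $\sigma_C\le1-(d-\mu)^+$. The agents of $I$ join $K$ independently of everything else. It therefore suffices to show that
\begin{equation}\label{eq:goal}
U\prod_{i\in I}\tfrac56z_i\le1+5(d-\mu)^+ .
\end{equation}
If $I=\emptyset$, this is the first bound of Claim~\ref{claim:H}. Otherwise take $\lambda$ from the claim, and let $\beta=\frac58e^{\lambda/4}\le1$. For $i\in I$ we have $x_i\le\frac14$, so
\[
\tfrac56z_i=\tfrac58\bigl(1+\tfrac43(\tfrac14-x_i)\bigr)\le\tfrac58e^{\lambda(1/4-x_i)}=\beta e^{-\lambda x_i}.
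\]
The left side of \eqref{eq:goal} is thus at most $\psi(\mu)$, where $\psi(a)=U\beta e^{-\lambda a}$. The function $\psi$ is convex and nonincreasing, and the claim gives $\psi(0)\le1+5d$ and $\psi(d)\le1$. Hence $\psi(\mu)\le1+5(d-\mu)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Since $M$ and $K$ are independent, the large goods that are kept have expected value $\frac56L(m)$. Apply Lemma~\ref{lem:round} to the submodular function $S\mapsto\mathbf 1\{S\cap C\ne\emptyset\}$. It shows that $M$ matches all of $C$ with probability at most $\prod_{i\in C}z_i$. The clause $C$ ends with no open agent exactly when $M$ matches all of $C$ and $C\cap K=\emptyset$. By Lemma~\ref{lem:clause}, it has an open agent with probability at least $\frac56\sigma_C$.

The expected welfare is therefore at least $\frac56$ of the value of the semidefinite solution. Solving the program and sampling the Gaussians to finite precision account for the term $\eps$.
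\end{proof}

\begin{remark}\label{rem:lp}
The variables $x_{ij}$ are needed. Let $a=\sqrt2-1$. Give each of $n$ agents a private large good of value $2a/n$, and give each pair of agents a common small good of value $1/\binom n2$. Without the $x_{ij}$, the point $x_i=\frac12$ has value $1+a$. Closing a fraction $z$ of the agents yields only $1-z^2+2az+o(1)\le1+a^2+o(1)$. The gap tends to $\frac{1+\sqrt2}2>\frac65$.
\end{remark}

\section{Small Goods That Do Not All Fit}
We turn to $\eta$-fine instances. For $S\subseteq N$, let $F(S)$ be the best value of a fractional assignment of the small goods to the agents in $S$ that respects their capacities. The function $F$ is monotone and can be evaluated by linear programming.

\begin{lemma}\label{lem:submod}
The function $F$ is submodular.
\end{lemma}
\begin{proof}
Give capacity $0$ to the agents outside $S$. By LP duality,
\[
F(S)=\min_{\lambda\in[0,\infty)^N}\ \sum_{i\in S}c_i\lambda_i+\sum_{g\text{ small}}P_g(\lambda),\qquad P_g(\lambda)=\max_{i\in N}(v_{ig}-\lambda_is_{ig})^+ .
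\]
Let $\lambda$ and $\lambda'$ be minimizers for $S$ and $S'$. Use their coordinatewise minimum $\lambda\wedge\lambda'$ for $S\cup S'$, and their coordinatewise maximum $\lambda\vee\lambda'$ for $S\cap S'$. For each $i$, the sum of the two capacity terms does not increase. Also $P_g(\lambda\wedge\lambda')=\max\{P_g(\lambda),P_g(\lambda')\}$ and $P_g(\lambda\vee\lambda')\le\min\{P_g(\lambda),P_g(\lambda')\}$. Hence $F(S\cup S')+F(S\cap S')\le F(S)+F(S')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Let $M^*$ maximize $L(M)+F(O(M))$, and let $V$ be the maximum. Then $V\ge\OPT$ and $V\ge F(N)$. Put $\theta=\frac74$ and $\alpha=0.8262$, so that
\[
\alpha\le1-e^{-\theta},\qquad\alpha\le\theta e^{1-\theta},\qquad1/\alpha<1.211.
\]
For $y\in[0,1]^N$, let $w_i(y)=(1-y_i)\partial_i\widetilde F(y)$. This is the expected gain from adding $i$ to a random set with independent marginals $y$. By Lemma~\ref{lem:submod} and monotonicity,
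\begin{equation}\label{eq:greedy}
\widetilde F(y)+\sum_{i\in O(M^*)}w_i(y)\ge F(O(M^*)).
\end{equation}

Start from $y(0)=0$. At time $t\in[0,\theta]$, choose a matching $M_t$ that maximizes
\[
e^{t-\theta}\sum_{i\in O(M)}w_i(y(t))+\frac\alpha\theta L(M),
\]
and let $y_i'(t)=(1-y_i(t))\mathbf 1\{i\in O(M_t)\}$. Finding $M_t$ is a maximum weight matching problem. To run the process in polynomial time, we keep $M_t$ fixed on intervals of inverse polynomial length and estimate the $w_i$ by sampling. Each $w_i$ is the mean of a variable in $[0,V]$ and is $V$-Lipschitz in each coordinate. So for any constant $\zeta>0$ we can ensure that, with probability at least $1-\zeta$, every $M_t$ is within $\zeta V$ of the maximum. In that event, comparing with $M^*$ and using \eqref{eq:greedy} gives
\[
\frac d{dt}\Bigl(e^{t-\theta}\widetilde F(y(t))\Bigr)+\frac\alpha\theta L(M_t)\ge e^{t-\theta}F(O(M^*))+\frac\alpha\theta L(M^*)-\zeta V.
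\]
Let $m$ be the time average of the matchings $M_t$. Integrating, we obtain
\[
\widetilde F(y(\theta))+L(\alpha m)\ge(1-e^{-\theta})F(O(M^*))+\alpha L(M^*)-\theta\zeta V\ge(\alpha-\theta\zeta)V.
\]

Let $z_i=\sum_gm_{ig}$. Since $e^{a}\ge ea$ for all $a$,
\[
1-y_i(\theta)=e^{-\theta(1-z_i)}\ge\theta e^{1-\theta}z_i\ge\alpha z_i.
\]
So the fractional matching $\alpha m$ leaves each agent $i$ open to an extent of at least $y_i(\theta)$. By Lemma~\ref{lem:round} and monotonicity, rounding $\alpha m$ gives a matching $M$ with $\E[L(M)+F(O(M))]\ge(\alpha-\theta\zeta)V$.

Finally, take a fractional assignment that attains $F(O(M))$ and uses only pairs of positive value, and scale it by $1-\eta$. The rounding of Shmoys and Tardos \cite{ST93} (see also \cite{CK00}) turns a fractional assignment into an integral one of at least the same value. It raises the load of each agent by at most the largest size in that agent's fractional support. Here this is at most $\eta c_i$, so the result is feasible. The expected welfare is at least $(1-\eta)(1-\zeta)(\alpha-\theta\zeta)\OPT$, and a small enough $\zeta$ proves the theorem.
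\end{proof}

\section{Conclusion and Future Work}
Restricting where large goods may go raises the hardness of GAP from $\frac{145}{129}$ to $\frac65$, and this factor is optimal for loose instances. In particular, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no other alphabet, query distribution or choice of values can take the GAP reduction of \cite{Vis26} beyond $\frac65$.

The main open question is whether $\frac65$ is the threshold for all of GAP. Both of our algorithms rely on an agent being either open or closed. They do not handle goods of intermediate size, or goods that are large for one agent and small for another. A first step would be to close the gap between $1.2$ and $1.211$ for fine instances.

\end{document}
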